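\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{notns}[thm]{Notations}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\numberwithin{equation}{section}

\newcommand{\set}[2]{\left\{\, #1 \;\middle|\; #2 \,\right\}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}

\title[Ellis groups and quasi-discrete spectrum]{Ellis groups and quasi-discrete spectrum without equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

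\begin{abstract}
A short common proof is given for two theorems of Rautio. The first describes the enveloping semigroup of the unipotent skew product on the infinite-dimensional torus. The second says that the factors of the universal minimal system with quasi-discrete spectrum are exactly the minimal systems whose enveloping semigroups have quasi-discrete spectrum. Both are deduced from one lemma on closed normal subgroups, which rests on a commutator identity and Pontryagin duality. No result on uniform distribution is used.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the enveloping semigroup of the skew product
\[
t(x_0,x_1,x_2,\ldots) = (x_0,\,x_0+x_1,\,x_1+x_2,\ldots)
\]
on a countable power of the circle $\T = \R/\Z$. Fixing $x_0$ and keeping the next $m$ coordinates, one obtains the standard examples of systems with quasi-discrete spectrum in the sense of Hahn and Parry (\cite{hahnparry65}). Namioka (\cite{namioka82}), following Furstenberg (\cite{furstenberg63}), computed the enveloping semigroup for $m=2$ and irrational $x_0$, and he asked about higher dimensions. After partial results by Jabbari and Namioka (\cite{jabnam10}) and Piku{\l}a (\cite{pikula10}), the question was settled by Rautio in \cite{rautio}.

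That paper has two main results. The first (\cite[Theorem 3.6]{rautio}) identifies the enveloping semigroup of $t$ with an explicit group $\cH$ of sequences of endomorphisms of $\T$. Its proof parametrises $\cH$ by means of a Hamel basis and a product of solenoids and then applies Weyl's theorem on polynomial sequences. The group $\cH$ carries the universal minimal system with quasi-discrete spectrum, and the second result (\cite[Theorem 5.7 and Proposition 5.11]{rautio}) characterises the factors of this system by the property that their enveloping semigroups have quasi-discrete spectrum. It is derived from the first through a further study of point stabilisers and their normal cores. Factors in the measure-theoretic setting were treated by Hahn and Parry (\cite{hahnparry68}) and, with shorter proofs, by Haase and Moriakov (\cite{haase}). These works assume total ergodicity, which excludes the torsion that is present here.

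We prove both of Rautio's results, as Theorems~\ref{thm:main} and~\ref{thm:factors}, by a single argument. The enveloping semigroup $E$ of $t$ is a group of power series in a variable $z$ whose coefficients are endomorphisms of $\T$. Lemma~\ref{lem:key} says that, if a closed normal subgroup $N$ of $E$ has an element $1+az^m+\cdots$ with $a\neq 0$, then the coefficients of degree at most $m$ decide whether a series in $\cH$ belongs to $N$. Taking $N=E$ and $m=1$ gives the first theorem. Taking for $N$ the kernel of the action on a factor gives the second.

The use of commutators, annihilators and successive approximation to study normal subgroups comes from \cite[Proposition 3.11, Lemma 5.3 and Theorem 5.5]{rautio}, where it relies on the equality $E=\cH$. For commutators in the Ellis groups of nilsystems, see also \cite{glasner93}, \cite{pikula10} and \cite{donoso14}. Our observation is that the method needs only the linear coefficients of the members of $E$, so it can be applied before $E$ is known, and it then determines $E$. The Hamel basis, the solenoids and Weyl's theorem thus disappear. The method itself also becomes shorter, since Lemma~\ref{lem:ring} replaces two separate commutator arguments and stabilisers are not needed. No result of \cite{rautio} is assumed.

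For completeness, we also derive the Ellis groups and topological centres of the systems with fixed $x_0$, and we give a small version of Rautio's example of a factor without quasi-discrete spectrum. The two main theorems do not depend on these supplements.

\section{Preliminaries}

We write $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$. The points of $\T_Q=\Q/\Z$ are called \emph{rational}, and the other points of $\T$ are \emph{irrational}. Compactness includes the Hausdorff axiom, so a continuous surjection between compact spaces is a quotient map.

A \emph{system} $(X,s)$ consists of a compact space and a homeomorphism of it. A system $(Y,r)$ is a \emph{factor} of $(X,s)$ if there is a continuous surjection $\pi\colon X\to Y$ with $\pi\circ s=r\circ\pi$. A system is \emph{minimal} if every orbit is dense. The \emph{enveloping semigroup} $E(X,s)$ is the closure of $\set{s^n}{n\in\Z}$ in $X^X$. With the left translation $\lambda_s$, it is a system in which $\id_X$ has a dense orbit. Its \emph{topological centre} consists of the elements whose left translations are continuous. We need two standard facts (see \cite{auslander} or \cite{devries}; the first is due to Ellis).
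\begin{itemize}
\item[(E1)] If all members of $E(X,s)$ are injective, then $E(X,s)$ is a group with identity $\id_X$, called the \emph{Ellis group}, and $(E(X,s),\lambda_s)$ is minimal.
\item[(E2)] If $(Y,r)$ is a factor of $(E(X,s),\lambda_s)$, then there is a continuous, surjective semigroup homomorphism $E(X,s)\to E(Y,r)$ that sends $s^n$ to $r^n$ for all $n\in\Z$.
\end{itemize}

Let $R$ be the ring of all endomorphisms of the group $\T$, continuous or not, with composition as the product. We write $ax$ for the value of $a\in R$ at $x\in\T$. The continuous endomorphisms form the central subring $\Z$. With addition and the topology of pointwise convergence, $R$ is the compact dual group of the discrete group $\T$. For $\Gamma\subseteq\T$ and $A\subseteq R$, put
\[
\Gamma^\perp=\set{a\in R}{a\Gamma=\{0\}},\qquad A^\perp=\set{x\in\T}{Ax=\{0\}}.
\]
By duality (\cite[\S 24]{hewittross}), $\Gamma^{\perp\perp}=\Gamma$ for every subgroup $\Gamma$ of $\T$, and $A^{\perp\perp}=A$ for every closed subgroup $A$ of $R$. In particular, $\Z$ is dense in $R$, because $\Z^\perp=\{0\}$.

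Put $I=\T_Q^\perp$. If $x$ is irrational, then the sum $\T_Q+\Z x$ is direct, and every homomorphism from it to the divisible group $\T$ extends to a member of $R$. Hence $I\neq\{0\}$, and in fact
\begin{equation}\label{eq:Ix}
Ix=Rx=\T\quad\text{for every irrational } x.
\end{equation}
On the other hand, for each $q\in\N$, every $a\in R$ maps the finite group $\set{y\in\T}{qy=0}$ into itself, and the restriction to this group is a locally constant function of $a$. Therefore,
\begin{equation}\label{eq:rational}
(a_1,\ldots,a_j)\mapsto a_1\cdots a_jx \ \text{ is continuous on $R^j$ for every rational } x.
\end{equation}

\section{Ellis groups}

We begin by placing the iterates of $t$ in a group of power series.

\begin{notns}
Let $R[[z]]$ be the ring of formal series $\phi=\sum_{k\geq0}\phi_kz^k$ in a central variable $z$, with the product topology of $R^{\Z_+}$. For $k\in\N$, put $U_k=1+z^kR[[z]]$, and let $U=U_1$. Let $\cH$ be the set of all $\phi\in U$ such that
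\begin{equation}\label{eq:H}
k!\,\phi_kx=\phi_1(\phi_1-1)\cdots(\phi_1-k+1)x\quad\text{for all } x\in\T_Q,\ k\in\N. \tag{H}
\end{equation}
Let $E$ be the closure of $\set{(1+z)^n}{n\in\Z}$ in $U$, and put $T\phi=(1+z)\phi$ for $\phi\in U$.
\end{notns}

Expanding the right side of \eqref{eq:H} in powers of $\phi_1$ gives the condition with Stirling numbers that defines $\cH$ in \cite{rautio}.

Each $U_k$ is compact, and it is a group under multiplication, the inverses being given by the geometric series. The mapping $\phi\mapsto\phi_k$ is a continuous homomorphism from $U_k$ to $(R,+)$. For $\phi,\psi\in U$ we have $\psi^{-1}\phi=1+\psi^{-1}(\phi-\psi)$, so for $a\in R$ and $k\in\N$,
\begin{equation}\label{eq:lead}
\phi-\psi\equiv az^k \iff \psi^{-1}\phi\equiv1+az^k \qquad \pmod{z^{k+1}}.
\end{equation}

Write a point of $\T^{\Z_+}$ as a series $x=\sum_kx_kz^k$. The group $U$ acts on these series by multiplication,
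\begin{equation}\label{eq:action}
(\phi x)_k=\sum_{j=0}^k\phi_{k-j}x_j,
\end{equation}
and $1+z$ acts as $t$. The point $\phi x$ depends continuously on $\phi$, and the action on constant series determines $\phi$. Thus the action embeds the compact space $U$ as a closed set in the space of all self-maps of $\T^{\Z_+}$, and it identifies $(E,T)$ with $(E(\T^{\Z_+},t),\lambda_t)$. By (E1), $E$ is a subgroup of $U$, and $(E,T)$ is minimal.

We record three immediate consequences of the definitions.
\begin{itemize}
\item[(a)] \emph{We have $E\subseteq\cH$.} Indeed, $(1+z)^n=\sum_k\binom nkz^k$ satisfies \eqref{eq:H} for each $n\in\Z$, and $\cH$ is closed by \eqref{eq:rational}.
\item[(b)] \emph{Every $b\in R$ equals $\psi_1$ for some $\psi\in E$.} Indeed, the set of these coefficients is compact and contains the dense set $\Z$.
\item[(c)] \emph{If $\phi,\psi\in\cH$ and $\phi_1=\psi_1$, then $\phi_k-\psi_k\in I$ for all $k$.} Indeed, $\phi_k-\psi_k$ vanishes on $k!\,\T_Q=\T_Q$.
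\end{itemize}

The substance of both main theorems lies in the next two lemmas.

\begin{lem}\label{lem:ring}
Let $A$ and $B$ be closed subgroups of $R$ such that $ab-ba\in B$ for all $a\in A$ and $b\in R$. If $A\neq\{0\}$, then $I\subseteq B$.
\end{lem}

\begin{proof}
Suppose that $I\not\subseteq B$. Since $B=B^{\perp\perp}$, there is an irrational $x\in B^\perp$, and
\[
a(bx)=b(ax)\quad\text{for all } a\in A,\ b\in R.
\]
Thus every $b$ that vanishes at $x$ vanishes on $Ax$, that is, $Ax\subseteq(\Z x)^{\perp\perp}=\Z x$. Now $Ax$ is a proper closed subgroup of $\T$, hence finite, while $\Z x$ is torsion-free. So $Ax=\{0\}$. The displayed identity then shows that every $a\in A$ vanishes on $Rx=\T$, so $A=\{0\}$.
\end{proof}

For a closed subgroup $N$ of $E$ and $k\in\N$, put $N_k=\set{\nu_k}{\nu\in N\cap U_k}$. This is a closed subgroup of $R$.

\begin{lem}\label{lem:key}
Let $N$ be a closed normal subgroup of $E$, and let $m\in\N$ be such that $N_m\neq\{0\}$. If $\phi\in\cH$ is congruent modulo $z^{m+1}$ to a member of $N$, then $\phi\in N$.
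\end{lem}

\begin{proof}
Let $k\in\N$, $\nu\in N\cap U_k$ and $\psi\in E$. Then
\[
\nu\psi-\psi\nu=(\nu-1)(\psi-1)-(\psi-1)(\nu-1)\equiv(\nu_k\psi_1-\psi_1\nu_k)z^{k+1}
\]
modulo $z^{k+2}$. By normality, $(\psi\nu)^{-1}\nu\psi\in N$, so \eqref{eq:lead} gives $\nu_k\psi_1-\psi_1\nu_k\in N_{k+1}$. In view of (b), Lemma~\ref{lem:ring} applies to $A=N_k$ and $B=N_{k+1}$. As $N_m$ and $I$ are non-zero, induction yields
\[
I\subseteq N_k\quad\text{for all } k>m.
\]

Suppose now that $k>m$ and that $\nu\in N$ satisfies $\nu\equiv\phi\pmod{z^k}$. By assumption, such a $\nu$ exists for $k=m+1$. Since $k\geq2$, we have $\nu_1=\phi_1$, so $\phi_k-\nu_k\in I\subseteq N_k$ by (a) and (c). Pick $\mu\in N\cap U_k$ with $\mu_k=\phi_k-\nu_k$. Then $\nu\mu\in N$ and $\nu\mu\equiv\phi\pmod{z^{k+1}}$. Repeating this step, we obtain a sequence in the closed set $N$ that converges to $\phi$.
\end{proof}

\begin{thm}\label{thm:main}
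We have $E=\cH$. In other words, the members of $E(\T^{\Z_+},t)$ are exactly the mappings \eqref{eq:action} with $\phi\in\cH$. This correspondence is a topological isomorphism of groups for the product
\[
(\phi\psi)_k=\sum_{j=0}^k\phi_{k-j}\psi_j
\]
on $\cH$, and it is an isomorphism between the systems $(\cH,T)$ and $(E(\T^{\Z_+},t),\lambda_t)$.
\end{thm}

\begin{proof}
Take $N=E$ and $m=1$. By (b), we have $N_1=R$, and every $\phi\in\cH$ is congruent modulo $z^2$ to a member of $N$. Lemma~\ref{lem:key} gives $\cH\subseteq E$, and (a) gives equality. The other assertions restate the identification made after \eqref{eq:action}.
\end{proof}

The rest of this section translates the theorem to the systems in Namioka's question. Since \eqref{eq:H} involves only the restrictions of the coefficients to $\T_Q$, we have
\begin{equation}\label{eq:free}
\phi+az^k\in\cH\quad\text{whenever } \phi\in\cH,\ a\in I,\ k\in\N.
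\end{equation}

\begin{defns}
For $m\in\N\cup\{\infty\}$ and $x_0\in\T$, the $(m,x_0)$\emph{-system} is the space $\T^m$, with coordinates $x_1,x_2,\ldots$, together with the homeomorphism that replaces each $x_k$ by $x_{k-1}+x_k$. For $m\in\N$, let $\cH_m$ be the set of polynomials $1+\phi_1z+\cdots+\phi_mz^m$ over $R$ that satisfy \eqref{eq:H} for $k\leq m$, multiplied modulo $z^{m+1}$.
\end{defns}

Truncation maps $\cH$ onto $\cH_m$: to extend $\phi\in\cH_m$, append the higher coefficients of any $\psi\in\cH$ with $\psi_1=\phi_1$.

\begin{cor}\label{cor:basic}
The Ellis group $G$ of the $(m,x_0)$-system consists of the mappings $g_\phi$, $\phi\in\cH$, whose coordinates are given by \eqref{eq:action}. Up to topological isomorphism, the following hold.
\begin{itemize}
\item[(i)] If $m=\infty$, then $G=\cH$.
\item[(ii)] If $2\leq m<\infty$ and $x_0$ is rational, then $G=\cH_{m-1}$.
\item[(iii)] If $2\leq m<\infty$ and $x_0$ is irrational, then $G=\cH_{m-1}\times\T$ with the product
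\[
(\phi,u)(\psi,v)=\Big(\phi\psi,\ u+v+\sum_{k=1}^{m-1}\phi_{m-k}\psi_kx_0\Big).
\]
\end{itemize}
\end{cor}

\begin{proof}
The mapping $\phi\mapsto g_\phi$ is continuous and multiplicative, and it sends $(1+z)^n$ to the $n$th iterate. So it maps $\cH=E$ onto $G$. The $k$th coordinate of $g_\phi(y,0,0,\ldots)$ is $\phi_kx_0+\phi_{k-1}y$. Hence $g_\phi$ determines, and is determined by, the coefficients $\phi_k$ with $k<m$ and, if $m$ is finite, the point $\phi_mx_0$. In case (ii) this point is determined by $\phi_1$, by (c). In case (iii) it can be prescribed freely, by \eqref{eq:Ix} and \eqref{eq:free}. In each case, then, $G$ and the stated space are the same quotient of the compact space $\cH$. The product in (iii) is the expansion of $(\phi\psi)_mx_0$.
\end{proof}

\begin{cor}\label{cor:centre}
Put $d=\infty$, $m-1$ or $m$ in the cases \textup{(i)}, \textup{(ii)} and \textup{(iii)} above, respectively. Then $g_\phi$ is in the topological centre of $G$ if and only if there is an $n\in\Z$ such that $\phi_k=\binom nk$ for all $k<d$.
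\end{cor}

\begin{proof}
By the preceding proof, $g_\phi$ is in the topological centre if and only if
\[
\psi\mapsto(\phi\psi)_ky=\phi_ky+\phi_{k-1}\psi_1y+\sum_{j=2}^k\phi_{k-j}\psi_jy
\]
is continuous on $\cH$ for $1\leq k<m$ and $y\in\T$, and also for $(k,y)=(m,x_0)$ if $m$ is finite. For rational $y$, continuity holds by \eqref{eq:rational}. An irrational $y$ occurs exactly when $k\leq d$, and for such a $y$ the mapping $\psi\mapsto\psi_1y$ is a quotient map from $\cH$ onto $\T$. So, if $\phi_j$ is continuous for all $j<k-1$, the displayed function is continuous if and only if $\phi_{k-1}$ is. By induction, the condition is that $\phi_k\in\Z$ for all $k<d$. Finally, if $\phi_1=n$ and $\phi_k$ are integers, then (c) gives $\phi_k-\binom nk\in I\cap\Z=\{0\}$.
\end{proof}

\begin{rems}
These corollaries correspond to Theorems 3.7--3.9 of \cite{rautio}; see \cite{jabnam10} and \cite{pikula10} for earlier cases. There is one difference. For the centre in case (ii), Theorem 3.9 in the arXiv text of \cite{rautio} lists only the powers of $1+z$, whereas the centre is larger. For example, $\cH_1\cong R$ is abelian, so it equals its topological centre.
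\end{rems}

\section{The universal system with quasi-discrete spectrum}

Given a system $(X,s)$ and a continuous function $f\colon X\to\T$, put $\Delta f=f\circ s-f$. We call $f$ a \emph{quasi-eigenfunction} if $\Delta^kf=0$ for some $k$, and the system has \emph{quasi-discrete spectrum} if such functions separate its points. This is the usual definition, written additively. Composition with $s$ is the operator $1+\Delta$, so a quasi-eigenfunction satisfies
\begin{equation}\label{eq:newton}
f(s^nx)=\sum_{k\geq0}\binom nk\Delta^kf(x)\quad\text{for all } n\in\Z,\ x\in X,
\end{equation}
the sum being finite (compare \cite{hahnparry65} and \cite{haase}).

The next result is \cite[Corollary 4.9]{rautio}, which refines a construction of Brown (\cite{brown69}).

\begin{prop}\label{prop:universal}
The system $(\cH,T)$ is minimal and has quasi-discrete spectrum. Every system with quasi-discrete spectrum and a dense orbit is a factor of it.
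\end{prop}

\begin{proof}
We already know that $(\cH,T)=(E,T)$ is minimal. The continuous functions
\[
f_{k,y}(\phi)=\phi_ky,\qquad k\in\Z_+,\ y\in\T,
\]
separate the points of $\cH$. They are quasi-eigenfunctions, since $f_{0,y}$ is constant and $\Delta f_{k,y}=f_{k-1,y}$ for $k\geq1$.

Let $(X,s)$ have quasi-discrete spectrum, and let $x\in X$ have a dense orbit. The set $Q$ of quasi-eigenfunctions of $(X,s)$ embeds $X$ in $\T^Q$. Define a continuous mapping $\pi\colon\cH\to\T^Q$ by
\[
\pi(\phi)=\Big(\sum_{k\geq0}\phi_k\big(\Delta^kf(x)\big)\Big)_{f\in Q}.
\]
By \eqref{eq:newton}, $\pi((1+z)^n)=s^nx$ for all $n\in\Z$. By density and compactness, $\pi(\cH)=X$ and $\pi\circ T=s\circ\pi$.
\end{proof}

\section{Factors of $(\cH,T)$}

We now apply Lemma~\ref{lem:key} for the second time.

\begin{prop}\label{prop:normal}
If $N\neq\{1\}$ is a closed normal subgroup of $\cH$, then there are $m\in\N$ and a closed subgroup $A$ of $R$ such that
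\[
N=\set{\phi\in\cH\cap U_m}{\phi_m\in A}.
\]
\end{prop}

\begin{proof}
Let $m$ be the largest integer with $N\subseteq U_m$, and put $A=N_m$, which is then non-zero. The set on the right contains $N$. Each of its members is congruent modulo $z^{m+1}$ to a member of $N$, so it lies in $N$ by Lemma~\ref{lem:key}.
\end{proof}

\begin{thm}\label{thm:factors}
For a minimal system $(X,s)$, the following are equivalent:
\begin{itemize}
\item[(i)] $(X,s)$ is a factor of $(\cH,T)$;
\item[(ii)] $(E(X,s),\lambda_s)$ has quasi-discrete spectrum.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i). By (E2) and Theorem~\ref{thm:main}, there is a continuous, surjective homomorphism $\theta\colon\cH\to E(X,s)$ with $\theta(1)=\id_X$ and $\theta\circ T=\lambda_s\circ\theta$. Its fibres are the cosets of the closed normal subgroup $N=\theta^{-1}(\id_X)$. If $N=\{1\}$, then $\theta$ is an isomorphism of systems, and (ii) follows from Proposition~\ref{prop:universal}.

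Otherwise, let $m$ and $A$ be as in Proposition~\ref{prop:normal}. By \eqref{eq:lead},
\[
\theta(\phi)=\theta(\psi)\iff \phi_k=\psi_k\text{ for all } k<m,\text{ and } \phi_m-\psi_m\in A.
\]
Since $A=A^{\perp\perp}$, the right side says that $f_{k,y}(\phi)=f_{k,y}(\psi)$ for all $k<m$ and $y\in\T$, and also for $k=m$ and all $y\in A^\perp$. These functions therefore descend along the quotient map $\theta$ to continuous functions that separate the points of $E(X,s)$. The latter are quasi-eigenfunctions, because $(\Delta g)\circ\theta=\Delta(g\circ\theta)$ for every continuous $g\colon E(X,s)\to\T$. This proves (ii).

Assume (ii). Then $(E(X,s),\lambda_s)$ is a factor of $(\cH,T)$ by Proposition~\ref{prop:universal}. The minimal system $(X,s)$ is in turn a factor of $(E(X,s),\lambda_s)$, by evaluation at any point of $X$.
\end{proof}

The enveloping semigroup cannot be replaced by the system itself in (ii). The following is a two-dimensional version of the example in \cite[Section 5]{rautio}.

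\begin{prop}
There is a factor of $(\cH,T)$ without quasi-discrete spectrum.
\end{prop}

\begin{proof}
Fix an irrational $\alpha\in\T$. On $Y=\{0,\frac12\}\times\T^2\subseteq\T^3$, define
\[
r(u,x,y)=(u+\tfrac12,\,x+\alpha,\,y+x),\qquad \sigma(u,x,y)=(u,\,x+\tfrac12,\,y+u).
\]
The mapping $\pi(\phi)=(\phi_1(\frac12),\phi_1\alpha,\phi_2\alpha)$ from $\cH$ to $Y$ is continuous and satisfies $\pi\circ T=r\circ\pi$. It is onto, by \eqref{eq:Ix} and \eqref{eq:free} applied to the series $1$ and $1+z$. Since $\sigma$ is an involution commuting with $r$, the orbit space $X=Y/\sigma$ is a factor of $(\cH,T)$.

Choose $b\in I$ with $b\alpha=\frac12$. The series $1+bz$ and $1+bz^2$ are in $\cH$, and
\[
\pi(1)=(0,0,0),\qquad\pi(1+bz)=(0,\tfrac12,0)=\sigma(\pi(1)),\qquad\pi(1+bz^2)=(0,0,\tfrac12).
\]
Let $f$ be the lift to $\cH$ of a quasi-eigenfunction of $X$. By \eqref{eq:newton} and density, $f(\phi)=\sum_k\phi_kv_k$, where $v_k=\Delta^kf(1)$. The points $1$ and $1+bz$ have the same image in $X$, and hence so do $T(1)$ and $T(1+bz)$. These two facts give $bv_1=0$ and $bv_1+bv_2=0$. Thus $f(1+bz^2)-f(1)=bv_2=0$, although $1$ and $1+bz^2$ have distinct images in $X$.
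\end{proof}

\begin{rem}
Rautio also proves that $(\cH,T)$ is uniquely ergodic (\cite[Theorem 4.11]{rautio}). That is a separate statement about distribution, and we have not reproved it.
\end{rem}

\end{document}
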